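\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Inverse Scattering and Singular Potentials]{On Inverse Scattering for
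Schr\"odinger Operators with Arbitrarily Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scattering data of all self-adjoint Schr\"odinger
operators on $(a,\infty)$, $-\infty\le a<\infty$, whose potentials have a finite
first moment near $+\infty$ and are arbitrary near $a$, and we show that the
data determine the operator. For a class of half-line potentials containing
every repulsive singularity, however strong, the characterization is explicit.
Levinson's theorem is replaced by the divergence of one integral computed from
the phase shift, a second integral decides whether the limit point case holds,
and the phase shift normalizes the singular spectral measure of Gesztesy and
Zinchenko. We also determine how much a singularity at one point can absorb: a
function $A$ with $0\le A\le\mathrm{const}<1$ is the absorption probability of
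a potential smooth on $(0,\infty)$ if and only if the measure $A(k)\,dk$ has
exponential type zero.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper solves the inverse scattering problem for self-adjoint
Schr\"odinger operators $H=-d^2/dx^2+V$ on $(a,\infty)$, $-\infty\le a<\infty$,
under the sole assumption
\begin{equation}\label{1.1}
V\text{ real-valued},\qquad \int_c^\infty(1+|x|)|V(x)|\,dx<\infty
\quad\text{for all }c>a.
\end{equation}
No condition is imposed at $a$. For $a=0$ this admits the repulsive cores
$x^{-p}$, $p>2$, of molecular scattering, attractive singularities of any
strength, and oscillating singularities which absorb part of an incoming wave.

For $a=0$ and $xV\in L^1((0,\infty))$, the scattering data were characterized by
Marchenko \cite{AM63}, \cite[Ch.~3]{Ma86}; one of his conditions is Levinson's
theorem. Singularities of order $x^{-2}$ are treated in \cite{AM63},
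\cite{AHM12}, \cite{CS89}, \cite{KT13}. For stronger singularities the phase
shift is typically unbounded (see the survey \cite{FLS71}), and Levinson's
theorem loses its meaning. Gesztesy and Zinchenko \cite{GZ06} attached a scalar
Weyl--Titchmarsh function and a spectral measure to such potentials, and noted
that these come without a canonical normalization. The subsequent inverse
theory provides uniqueness theorems \cite{Ec14}, \cite{ET13}, \cite{KST12}. For
strings and canonical systems it also characterizes spectral measures of at
most power growth \cite{Ko13}, \cite{LW23}, which is again the scale of
$x^{-2}$. We know of no earlier characterization of scattering data beyond this
scale.

On the real line, characterizations are known when the asymptotics of $V$ at
$-\infty$ are prescribed (e.g., \cite{CK85}, \cite{DT79}, \cite{Ma86}). Closest
to our setting are Grudsky and Rybkin \cite{GR15}, who treat the direct problem
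and the reconstruction of $V$ for semibounded operators with arbitrary behavior
at $-\infty$. That a singularity at a single point can absorb particles, and so
destroy asymptotic completeness, was shown by an example of Pearson \cite{Pe75}.

Our approach is to read Marchenko's equation as the statement that a certain map
into a model space is isometric, and Levinson's theorem as the statement that
this map is onto. (Model spaces of this kind were used for Jacobi matrices by
Volberg and Yuditskii \cite{VY02}.) The first statement involves only points
$x>a$ and survives any singularity. The second becomes a completeness problem
for exponentials, which can be solved in the main cases of interest.

In Section \ref{s2} we define the scattering data: a function $S$ with
$|S|\le1$ and a measure $\sigma$ describing the negative spectrum. In Section
\ref{s3} we prove that $H\mapsto(S,\sigma)$ is a bijection onto the pairs which
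satisfy the completeness condition and whose Marchenko kernel is regular on the
\emph{open} interval $(2a,\infty)$ (Theorem \ref{t3.3}). For semibounded
operators on $\bbR$, completeness is automatic. In Section \ref{s4} we consider
$a=0$ and $S=e^{2i\delta}$ with $\delta$ bounded above. There completeness is
equivalent to
\begin{equation}\label{1.2}
\int_1^\infty k^2|D(k)|^{-2}\,dk=\infty,
\end{equation}
where $D$ is given by a dispersion integral of $\delta$ (Theorem \ref{t4.5}).
In particular, Levinson's equality $\delta(\infty)=0$ turns into an inequality
with the sharp constant $3\pi/4$, and into no condition at all if
$\delta(\infty)=-\infty$. In Section \ref{s5} we characterize the absorption
probabilities $1-|S|^2$ which stay away from $1$ (Theorem \ref{t5.3}). Section
\ref{s6} contains two examples, and Appendix \ref{sA} collects the classical
facts we use.

\section{Scattering Data and Eigenfunction Expansions}\label{s2}

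This section treats the direct problem, by standard arguments (cf.\
\cite{GNP97}, \cite{GZ06}, \cite{GR15}). Scalar products are linear in the
second factor, $W(u,v)=uv'-u'v$, $\hatt h(k)=\int e^{ikx}h(x)\,dx$, and $\sH^p$
is the Hardy space of the upper half-plane $\bbC_+$.

\begin{hypothesis}\label{h2.1}
$(i)$ Let $-\infty\le a<\infty$, let $V$ satisfy \eqref{1.1}, and put
$\tau=-d^2/dx^2+V$.\\
$(ii)$ Let $H$ be a self-adjoint extension in $L^2((a,\infty))$ of the minimal
operator, that is, of $\tau$ acting on the compactly supported $u$ with $u,u'$
absolutely continuous and $\tau u\in L^2$.
\end{hypothesis}

Thus $H$ is determined by $V$ if $\tau$ is in the limit point case at $a$, and
by $V$ and a boundary condition at $a$ otherwise. Let $f(k,x)$, $\Im k\ge0$, be
the Jost solution of $\tau u=k^2u$ (Lemma \ref{lA.1}). Fix $x_0>a$. For
$z\notin\bbR$, let $\psi_-(z,\cdot)$ be the solution of $\tau u=zu$ which is
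square integrable near $a$, satisfies the boundary condition there (if any), and
equals $1$ at $x_0$. Put
\[
m_-(z)=\psi_-'(z,x_0),\qquad m_+(k^2)=f'(k,x_0)/f(k,x_0).
\]
Then $\pm m_\pm$ are Herglotz functions, and $\Im m_+(k^2+i0)=k|f(k,x_0)|^{-2}$
for $k>0$. For a.e.\ $k>0$ we define $S(k)$ by
\begin{equation}\label{2.1}
\psi_-(k^2+i0,x)=\alpha(k)\,[f(-k,x)-S(k)f(k,x)],
\end{equation}
and we set $S(-k)=\ol{S(k)}$. Here $\alpha=\frac{i}{2k}f(k,x_0)(m_--m_+)$, so
that $|\alpha|\ge1/(2|f(k,x_0)|)$. The function $S$ is independent of $x_0$.
Evaluating the constant $\Im(\ol{\psi_-}\psi_-')$ at $x_0$ and at $\infty$, one
finds that the \emph{absorption probability} $A=1-|S|^2$ satisfies
\begin{equation}\label{2.2}
0\le A(k)=\frac{|\Im m_-(k^2+i0)|}{k|\alpha(k)|^2}
\le4|f(k,x_0)|^2\,\frac{|\Im m_-(k^2+i0)|}{k}.
\end{equation}

Call a pair $(S,\sigma)$ \emph{admissible} if $S$ is measurable on $\bbR$,
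$|S|\le1$, $S(-k)=\ol{S(k)}$, and $\sigma$ is a nonnegative locally finite Borel
measure on $(0,\infty)$. With $A=1-|S|^2$, its model space is
\[
\fh=L^2\big((0,\infty);\tfrac{dk}{2\pi}\big)\oplus
L^2\big((0,\infty);\tfrac{A\,dk}{2\pi}\big)\oplus
L^2((0,\infty);d\sigma(\kappa)).
\]
Let $\Lambda$ be multiplication by $(k^2,k^2,-\kappa^2)$ in $\fh$. For a
function $g$ on $\bbR\cup i(0,\infty)$ put
\[
Jg=\big(g(-k)-S(k)g(k),\;g(k),\;g(i\kappa)\big),
\]
so that
\begin{equation}\label{2.3}
(Jg,Jh)_\fh=\frac1{2\pi}\int_\bbR\big[\ol{g(k)}-S(k)\ol{g(-k)}\big]h(k)\,dk
+\int\ol{g(i\kappa)}h(i\kappa)\,d\sigma(\kappa).
\end{equation}
For $u\in L^2$ with compact support in $(a,\infty)$ we write
$\wti u(k)=\int f(k,x)u(x)\,dx$.

\begin{theorem}\label{t2.2}
Assume Hypothesis \ref{h2.1}. There is exactly one admissible pair $(S,\sigma)$
such that
\begin{equation}\label{2.4}
(u,\Phi(H)v)=\big(J\wti u,\Phi(\Lambda)J\wti v\big)_\fh
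\end{equation}
for all compactly supported $u,v\in L^2((a,\infty))$ and all bounded Borel
functions $\Phi$. Its first entry is given by \eqref{2.1}. The map
$u\mapsto J\wti u$ extends to a unitary operator
$U\colon L^2((a,\infty))\to\fh$, and $H=U^{-1}\Lambda U$.
\end{theorem}

\begin{proof}
Let $y_0,y_1$ be the solutions of $\tau y=\lambda y$ with Cauchy data $(1,0)$
and $(0,1)$ at $x_0$, and let $\Omega$ be the measure of the Herglotz matrix
\begin{equation}\label{2.5}
M=\frac1{m_--m_+}\begin{pmatrix}1&(m_-+m_+)/2\\(m_-+m_+)/2&m_-m_+\end{pmatrix}.
\end{equation}
By the expansion theorem (\cite[Ch.~9]{Te14}, cf.\ \cite[Theorem 3.7]{GZ06}),
$(u,\Phi(H)v)=\int\Phi\,\mathbf u^*d\Omega\,\mathbf v$, where
$\mathbf u=(\int y_0u,\int y_1u)^\top$.

Near a compact subset of $(0,\infty)$, $m_+$ is bounded and
$|m_--m_+|\ge|\Im m_+|$ is bounded below. Hence $M$ is bounded there, and
$\Omega$ is absolutely continuous on $(0,\infty)$. By \eqref{2.1}, the Green's
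function has the boundary values
\[
G(k^2+i0,x,y)=\frac{i}{2k}[f(-k,x)-S(k)f(k,x)]f(k,y),\qquad x\le y.
\]
Integrating $\pi^{-1}\Im G$ against $d\lambda=2k\,dk$ produces the first term of
\eqref{2.3}. Next, $\Omega(\{0\})=0$ because $0$ is not an eigenvalue. Finally,
with $f,f'$ evaluated at $x_0$, \eqref{2.5} gives
$M(-f',f)^\top=\frac12(f,f')^\top$. Both vectors are analytic in $z=k^2$ across
$(-\infty,0)$, and they are real and nonzero there. Stieltjes inversion yields
$d\Omega\,(-f',f)^\top=0$ on $(-\infty,0)$. Hence
$d\Omega=(f,f')^\top(f,f')\,d\sigma$ there, for a nonnegative measure $\sigma$.
This proves \eqref{2.4}.

Let $u_n$ run through the characteristic functions of the compact subintervals
of $(a,\infty)$ with rational endpoints. For every $k>0$ the vectors
$(\wti u_n(k),\wti u_n(-k))$ span $\bbC^2$, and for every $\kappa>0$ some
$\wti u_n(i\kappa)$ is nonzero. Since $\Phi$ is arbitrary, \eqref{2.4} therefore
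determines $S$ and $\sigma$. It also shows that $U$ is isometric and, upon
expanding the square, that $\|U\Phi(H)u-\Phi(\Lambda)Uu\|^2=0$. Consequently a
vector orthogonal to the range of $U$ is orthogonal to all
$\Phi(\Lambda)J\wti u_n$. It is then pointwise a.e.\ orthogonal to all
$J\wti u_n$, and so vanishes.
\end{proof}

We call $(S,\sigma)$ the \emph{scattering data} of $H$. For a regular Dirichlet
endpoint $a=0$, one has $S(k)=f(-k,0)/f(k,0)$, and $\sigma$ carries the usual
norming constants. For $a=-\infty$, the function $-S$ is the reflection
coefficient from the right.

\section{The Inverse Scattering Problem}\label{s3}

In this section we determine which admissible pairs are scattering data.

\begin{hypothesis}\label{h3.1}
Let $-\infty\le a<\infty$ and let $(S,\sigma)$ be admissible.\\
$(i)$ Assume $\int e^{-\kappa t}\,d\sigma(\kappa)<\infty$ for all $t>2a$.\\
$(ii)$ Assume that the distribution
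\begin{equation}\label{3.1}
F(t)=\int e^{-\kappa t}\,d\sigma(\kappa)
-\frac1{2\pi}\int_\bbR S(k)e^{ikt}\,dk,\qquad t>2a,
\end{equation}
is a locally absolutely continuous function, that $F(t)\to0$ as $t\to\infty$,
and that $\int_{2c}^\infty(1+|t|)|F'(t)|\,dt<\infty$ for all $c>a$.\\
$(iii)$ Assume that $\{J\hatt h\mid h\in C_0^\infty((a,\infty))\}$ is dense in
$\fh$.
\end{hypothesis}

For $c>a$, let $\bF_c$ be the Hilbert--Schmidt operator in $L^2((c,\infty))$
with kernel $F(x+y)$. The injectivity argument in the next lemma is adapted from
Marchenko \cite[Sect.~3.3]{Ma86}.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}\,$(i)$, $(ii)$, and let $c>a$. Then
\begin{equation}\label{3.2}
\big\|J\hatt h\big\|_\fh^2=(h,(I+\bF_c)h),\qquad h\in L^2((c,\infty)),
\end{equation}
and $I+\bF_c$ is injective.
\end{lemma}

\begin{proof}
For $h\in C_0^\infty((c,\infty))$, \eqref{3.2} is \eqref{2.3}. If $h_n\to h$ in
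$L^2((c,\infty))$, then $\hatt h_n\to\hatt h$ in $L^2(\bbR)$ and pointwise on
$i(0,\infty)$, so \eqref{3.2} extends to all $h$.

Suppose $(I+\bF_c)h=0$ with $h\ne0$. Then $J\hatt h=0$. Fix $c'\in(a,c)$. For
$0\le s\le c-c'$ the functions $h_s=[h(\cdot+s)+h(\cdot-s)]/2$ lie in
$L^2((c',\infty))$, and $\hatt h_s=\cos(sk)\hatt h$. They are linearly
independent, and $J\hatt h_s=0$ since the cosine is even. By \eqref{3.2}, they
belong to the kernel of the nonnegative operator $I+\bF_{c'}$. This contradicts
the compactness of $\bF_{c'}$.
\end{proof}

\begin{theorem}\label{t3.3}
Fix $-\infty\le a<\infty$. The map $H\mapsto(S,\sigma)$ is a bijection from the
operators satisfying Hypothesis \ref{h2.1} onto the pairs satisfying Hypothesis
\ref{h3.1}. The potential is $V(x)=-2\frac{d}{dx}K(x,x)$, where $K(x,\cdot)$ is
the unique integrable solution of
\begin{equation}\label{3.3}
K(x,y)+F(x+y)+\int_x^\infty K(x,t)F(t+y)\,dt=0,\qquad y\ge x>a.
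\end{equation}
The operator, including its boundary condition, is $H=U^{-1}\Lambda U$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $c>a$, and let $K$ and $F_V$ be associated with $V$ on
$[c,\infty)$ by Lemma \ref{lA.1}. If $u\in L^2((c,\infty))$ has compact support,
then $\wti u=\hatt h$ with $h=(I+\bK_c^*)u$, in the notation of Lemma
\ref{lA.3}. By approximation,
\begin{equation}\label{3.4}
Uu=J\hatt h,\qquad h=(I+\bK_c^*)u,\quad u\in L^2((c,\infty)).
\end{equation}
By Lemma \ref{lA.3}, $h$ ranges over all of $L^2((c,\infty))$, and
\begin{equation}\label{3.5}
\big\|J\hatt h\big\|_\fh^2=\|u\|^2
=\|h\|^2+\iint F_V(x+y)\ol{h(x)}h(y)\,dx\,dy.
\end{equation}
Taking for $h$ the characteristic function of $(c,c+\ve)$ shows that
$e^{-2\kappa(c+\ve)}$ is $\sigma$-integrable. This is $(i)$. Comparing
\eqref{3.5} with \eqref{2.3} for $h\in C_0^\infty((c,\infty))$ and polarizing,
we get $F=F_V$ on $(2c,\infty)$. This is $(ii)$. Since $U$ is unitary,
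\eqref{3.4} and \eqref{3.5} give $(iii)$.

\emph{Injectivity.} Because $F=F_V$, the kernel $K$ solves \eqref{3.3}, and by
Lemmas \ref{l3.2} and \ref{lA.2} it is the only solution. So the data determine
$V$ and $f$, hence $U$, and hence $H$.

\emph{Sufficiency.} Assume $(i)$ and $(ii)$. By Lemmas \ref{l3.2} and
\ref{lA.2}, equation \eqref{3.3} produces a potential $V$ which satisfies
\eqref{1.1} and whose Jost solution has the kernel $K$. Define $Uu=J\wti u$ for
compactly supported $u$. By \eqref{3.2} and Lemma \ref{lA.3}, $U$ extends to an
isometry of $L^2((a,\infty))$ into $\fh$ which satisfies \eqref{3.4}.
Integration by parts gives
\begin{equation}\label{3.6}
U\tau u=\Lambda Uu\quad\text{for $u$ in the domain of the minimal operator.}
\end{equation}
If $(iii)$ holds, then $U$ is onto by \eqref{3.4}. Thus $H=U^{-1}\Lambda U$ is
self-adjoint, and by \eqref{3.6} it extends the minimal operator. It satisfies
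\eqref{2.4}, so its scattering data are $(S,\sigma)$ by Theorem \ref{t2.2}.
\end{proof}

\begin{corollary}\label{c3.4}
Let $a=-\infty$. An admissible pair is the scattering data of an operator
bounded from below if and only if $\sigma$ is finite, has bounded support, and
Hypothesis \ref{h3.1}\,$(ii)$ holds. In particular, these data form a convex
set.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Construct $V$ and the isometry $U$ as above. By
\eqref{3.6} the minimal operator on $\bbR$ is bounded from below, and such an
operator is essentially self-adjoint (Hartman, Rellich; see \cite{CG03}). Its
closure $H$ satisfies $U(H-z)^{-1}=(\Lambda-z)^{-1}U$, and \eqref{2.4} follows.
\end{proof}

The limit point case holds precisely when there is room for one more bound
state.

\begin{corollary}\label{c3.5}
Assume Hypothesis \ref{h2.1}. Let $\kappa_0>0$ with $\sigma(\{\kappa_0\})=0$,
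and let $\sigma'$ be $\sigma$ plus a point mass at $\kappa_0$. Then $\tau$ is in
the limit point case at $a$ if and only if $(S,\sigma')$ satisfies Hypothesis
\ref{h3.1}\,$(iii)$.
\end{corollary}

\begin{proof}
By \eqref{3.4}, $(iii)$ holds for $(S,\sigma')$ if and only if the graph of
$u\mapsto\wti u(i\kappa_0)$ is dense in $L^2((a,\infty))\oplus\bbC$, that is, if
and only if $f(i\kappa_0,\cdot)\notin L^2((a,\infty))$. In the limit circle case
this solution is square integrable. In the limit point case it is not, since
$-\kappa_0^2$ is not an eigenvalue of $H$.
\end{proof}

We will use $(iii)$ in the following dual form. For $A=0$ it is akin to the
condition on a homogeneous equation on the negative half-line in \cite{AM63}.

\begin{lemma}\label{l3.6}
Let $a=0$, let $(S,\sigma)$ be admissible, and suppose that $\sigma$ consists of
masses $c_j>0$ at distinct points $\kappa_1,\dots,\kappa_N$, $N\ge0$. Then
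Hypothesis \ref{h3.1}\,$(iii)$ holds if and only if $w=0$ is the only function
with
\begin{equation}\label{3.7}
w(k)\prod_{j=1}^N\frac{k-i\kappa_j}{k+i\kappa_j}\in\sH^2,\qquad
w(k)+S(k)w(-k)\in A^{1/2}L^2((0,\infty)).
\end{equation}
\end{lemma}

\begin{proof}
The formulas $w(-k)=\ol{g_1(k)}$ and $w(k)=-S(k)\ol{g_1(k)}+A(k)\ol{g_2(k)}$,
$k>0$, identify the first two components of $g\in\fh$ with the functions
$w\in L^2(\bbR)$ obeying the second condition in \eqref{3.7}. Moreover,
\[
\big(g,J\hatt h\big)_\fh=\frac1{2\pi}\int_\bbR
\bigg[w(k)+\sum_{j=1}^N\frac{c_j\ol{g_3(\kappa_j)}}{i(k-i\kappa_j)}\bigg]
\hatt h(k)\,dk .
\]
This vanishes for all $h\in C_0^\infty((0,\infty))$ exactly when the bracket
lies in $\sH^2$. There is a $g_3$ with this property if and only if $w$ obeys
the first condition in \eqref{3.7}, and $g_3$ is then determined by $w$.
\end{proof}

\section{Phase Shifts of Strongly Singular Potentials}\label{s4}

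From now on $a=0$. For $c>0$, let $H_c$ be the realization of $\tau$ in
$L^2((0,c))$ with the boundary condition of $H$ at $0$ (if any) and a Dirichlet
condition at $c$. Let $N_c(\lambda)$ be the rank of its spectral projection for
$(-\infty,\lambda]$.

\begin{hypothesis}\label{h4.1}
Assume Hypothesis \ref{h2.1} with $a=0$, and suppose that for some $c,C>0$,
\[
N_c(k^2)\le ck/\pi+C,\qquad k\ge0.
\]
\end{hypothesis}

This holds whenever $V(x)\ge-1/(4x^2)-\mathrm{const}$ near $0$, with no upper
bound on $V$. Indeed, $H_c$ differs from the Friedrichs extension in at most one
boundary condition, and the min-max principle compares the latter with the
Bessel operator of order zero, whose $n$th eigenvalue exceeds
$[(n-\frac14)\pi/c]^2$. The corresponding condition on the data is as follows.

\begin{hypothesis}\label{h4.2}
Let $\sigma$ consist of positive masses at distinct points
$\kappa_1,\dots,\kappa_N$, $N\ge0$. Let $S(\pm k)=e^{\pm2i\delta(k)}$, $k\ge0$,
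where $\delta$ is real and continuous on $[0,\infty)$ and
\[
\delta(0)\in\{N\pi,(N+\tfrac12)\pi\},\qquad\sup\delta<\infty,\qquad
\delta(k)=o(k)\text{ as }k\to\infty.
\]
\end{hypothesis}

The first requirement says that $S(0)=\pm1$ and fixes the branch of $\delta$.
With this choice, Levinson's theorem for a regular Dirichlet problem reads
$\delta(\infty)=0$. Since $f(k,0)$ need not exist, we define the Jost function
from the data:
\begin{equation}\label{4.1}
D(k)=\prod_{j=1}^N\Big(1+\frac{\kappa_j^2}{k^2}\Big)
\exp\bigg(-\frac2\pi\int_0^\infty\delta(t)
\Big[\frac1{t^2-k^2}-\frac1{t^2+1}\Big]t\,dt\bigg),\quad k\in\bbC_+.
\end{equation}
It satisfies $D(-\ol k)=\ol{D(k)}$, and $D(k)=|D(k)|e^{-i\delta(k)}$ for a.e.\
$k>0$. Hence $S(k)=D(-k)/D(k)$. We say that an analytic function $g$ on $\bbC_+$
is \emph{locally in} $\sH^p$ if $\int_{-R}^R|g(x+iy)|^p\,dx$ stays bounded as
$y\downarrow0$, for every $R$.

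\begin{lemma}\label{l4.3}
Assume Hypothesis \ref{h4.2} and put $\nu=2\delta(0)/\pi-2N\in\{0,1\}$.\\
$(i)$ $D(k)=k^\nu\prod_j(k^2+\kappa_j^2)\,D_1(k)$, where $D_1$ and $1/D_1$ are
locally in $\sH^p$ for all $p<\infty$. In particular, $|D(iy)|=y^{\nu+o(1)}$ as
$y\downarrow0$.\\
$(ii)$ $\int_0^\pi\big|\ln|D(re^{i\theta})|\big|\,d\theta=o(r)$ as
$r\to\infty$.\\
$(iii)$ $\limsup_{y\to\infty}\ln|D(iy)|/\ln y\le
(2/\pi)\limsup_{k\to\infty}\delta(k)$.
\end{lemma}

\begin{proof}
$(i)$ The constant $\delta(0)$ contributes the factor $(-ik)^{2N+\nu}$ to the
exponential. The odd extension of $\delta-\delta(0)$ is continuous on $\bbR$. On
any bounded set, $\ln D_1$ is therefore a bounded function plus the Cauchy
integral of a real continuous function of compact support. Zygmund's theorem on
the exponential integrability of conjugate functions \cite[Sect.~III.2]{Ga07}
gives the claim.

$(ii)$ The function $\Psi(s)=\int_0^\pi|s^2-e^{2i\theta}|^{-1}d\theta$ is
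integrable on $(0,\infty)$. For large $r$ the integral in question is at most
\[
C+Cr\int_0^\infty\frac{|\delta(rs)|\,rs}{1+r^2s^2}\,\Psi(s)\,ds,
\]
which is $o(r)$ by dominated convergence.

$(iii)$ For $y>1$, the kernel $t[(t^2+1)^{-1}-(t^2+y^2)^{-1}]$ lies between $0$
and $1$ and has integral $\ln y$.
\end{proof}

\begin{lemma}\label{l4.4}
Under Hypothesis \ref{h4.2}, Hypothesis \ref{h3.1}\,$(iii)$ is equivalent to
\eqref{1.2}. If \eqref{1.2} fails, then $w=k/D(k)$ satisfies \eqref{3.7}.
\end{lemma}

\begin{proof}
Here $A=0$, so the second condition in \eqref{3.7} says that $wD$ is odd on
$\bbR$.

Suppose $w\ne0$ satisfies \eqref{3.7}. By Lemma \ref{l4.3}\,$(i)$, $wD$ is
analytic in $\bbC_+$ and locally in $\sH^1$. By Morera's theorem its odd
extension is entire, so $w(k)D(k)=kP(k^2)$ with $P$ entire. For large $|k|$ one
has $|w(k)|\le C(\Im k)^{-1/2}$. Hence Lemma \ref{l4.3}\,$(ii)$ shows that the
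mean of $\ln^+|P|$ over $|z|=R$ is $o(R^{1/2})$, and so
$\ln^+|P(z)|=o(|z|^{1/2})$ by subharmonicity. By Lemma \ref{l4.3}\,$(iii)$, $P$
is polynomially bounded on $(-\infty,0]$. The Phragm\'en--Lindel\"of principle
in the plane cut along this ray shows that $P$ is a polynomial. Since
$w\in L^2(\bbR)$ and $|D|^{-2}$ is locally integrable on $[1,\infty)$, the
integral in \eqref{1.2} converges.

Conversely, suppose it converges, and put $w=k/D$. Let $w_1$ be the product of
$w$ with the Blaschke product in \eqref{3.7}. It is locally in $\sH^2$, and its
boundary values lie in $L^2(\bbR)$. Apply the Poisson--Jensen inequality in the
half-disk of radius $r$. As $r\to\infty$, the contribution of the arc tends to
$0$ by Lemma \ref{l4.3}\,$(ii)$. Thus $\ln|w_1|$ is majorized by the Poisson
integral of its boundary values, and $w_1\in\sH^2$. Now apply Lemma \ref{l3.6}.
\end{proof}

\begin{theorem}\label{t4.5}
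The map $H\mapsto(S,\sigma)$ is a bijection from the operators satisfying
Hypothesis \ref{h4.1} onto the pairs satisfying Hypothesis \ref{h4.2},
Hypothesis \ref{h3.1}\,$(ii)$, and \eqref{1.2}. For these operators:\\
$(i)$ $\tau$ is in the limit point case at $0$ if and only if
\begin{equation}\label{4.2}
\int_1^\infty k^{-2}|D(k)|^{-2}\,dk=\infty.
\end{equation}
$(ii)$ The function
\begin{equation}\label{4.3}
\phi(k^2,x)=\frac{D(-k)f(k,x)-D(k)f(-k,x)}{2ik},\qquad k>0,
\end{equation}
extends to a real entire Weyl--Titchmarsh solution at $0$ which is nontrivial
for every $z\in\bbC$. On $\lambda=k^2>0$, its spectral measure in the sense of
\cite{GZ06} is
\begin{equation}\label{4.4}
d\rho=\frac2\pi\,\frac{k^2\,dk}{|D(k)|^2}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} Suppose only that $H_c$ is bounded from below and has discrete
spectrum; this property does not depend on $c$. Inserting a Dirichlet condition
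at $c$ shows that the negative spectrum of $H$ is finite. Since $m_-$ is
meromorphic, there is a real entire multiple $\phi_0(z,x)$ of $\psi_-(z,x)$
which is nontrivial for every $z$ (cf.\ \cite[Lemma 3.2]{GZ06}). Put
$D_0(k)=W(f(k,\cdot),\phi_0(k^2,\cdot))$. This function is continuous and
nonzero for real $k\ne0$, and $S(k)=D_0(-k)/D_0(k)$ by \eqref{2.1}. Evaluating
the Wronskian at a large $c$ and using \eqref{A.2}, we find
\begin{equation}\label{4.5}
D_0(k)=k^{\nu_0}(b_0+o(1))\text{ as }k\to0,\qquad b_0\ne0,\quad\nu_0\in\{0,1\}.
\end{equation}
So $S=e^{2i\delta}$ is continuous on $\bbR$ and $S(0)=\pm1$.

As $k\to\infty$,
$D_0(k)=e^{ikc}[\phi_0'(k^2,c)-ik\phi_0(k^2,c)](1+o(1))$. The argument of
$\phi_0'+ik\phi_0$ is a multiple of $\pi$ exactly when $k^2$ is an eigenvalue of
$H_c$. It increases at these points, because $\phi_0/\phi_0'$ is a Herglotz
function. Consequently, for every $c>0$,
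\begin{equation}\label{4.6}
\delta(k)=\pi N_c(k^2)-ck+O(1),\qquad k\to\infty.
\end{equation}

\emph{Step 2.} If $H$ satisfies Hypothesis \ref{h4.1}, then \eqref{4.6} shows
that $\delta$ is bounded above. It also gives $\delta(k)\ge-ck-O(1)$ for every
$c>0$. So Hypothesis \ref{h4.2} holds, and the other two conditions follow from
Theorem \ref{t3.3} and Lemma \ref{l4.4}.

\emph{Step 3.} Conversely, let $(S,\sigma)$ satisfy the three conditions. By the
same two results, it belongs to a unique operator $H$, which is bounded from
below. Choose $x_0$ so large that $f(k,x_0)\ne0$ for $\Im k\ge0$. For nonreal
$z=k^2$, let $\phi(z,\cdot)$ be the multiple of $\psi_-(z,\cdot)$ with
$W(f,\phi)=D(k)$. In terms of the entries of \eqref{2.5},
\[
\phi(z,x_0)=\frac{D(k)M_{0,0}(z)}{f(k,x_0)},\qquad
\phi'(z,x_0)=\frac{D(k)[M_{0,1}(z)+\frac12]}{f(k,x_0)}.
\]
These functions are analytic off $[0,\infty)$, since the simple zeros of $D$
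cancel the simple poles of $M$. Near $(0,\infty)$ they are products of $D$ with
locally bounded functions. Their boundary values there are given by \eqref{4.3}
and hence are real. By Lemma \ref{l4.3}\,$(i)$ and reflection, they continue
analytically across $(0,\infty)$. Near $z=0$ they are $O(|\Im z|^{-2})$, so by
subharmonicity of the logarithm of the modulus they have at most a pole there.
Thus $m_-=\phi'/\phi$ is meromorphic in $\bbC$, and $H_{x_0}$ has discrete
spectrum. It is bounded from below because $H$ is. Step 1 now applies, and
\eqref{4.6} gives Hypothesis \ref{h4.1}.

\emph{Step 4.} Adding a point mass at $\kappa_0$ replaces $\delta$ by
$\delta+\pi$ and $D$ by $-(k^2+\kappa_0^2)D$. So $(i)$ follows from Corollary
\ref{c3.5} and Lemma \ref{l4.4}.

For $(ii)$, write $\phi=q\phi_0$. By Step 3, $q(k^2)=D(k)/D_0(k)$ is analytic in
$z=k^2$ except for at most a pole at $0$. If $q$ has order $n\in\mathbb Z$ at
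$0$, then \eqref{4.5} and Lemma \ref{l4.3}\,$(i)$ give $2n=\nu-\nu_0$, so $n=0$.
Next, $q$ does not vanish at $-\kappa_j^2$, where $M_{0,0}$ has a pole. It does
not vanish on $(0,\infty)$, where $|D|^{-2}$ is locally integrable. Nor does it
vanish elsewhere, since there $D\ne0$. Finally, the first component of $Uu$ is
\begin{equation}\label{4.7}
-\frac{2ik}{D(k)}\int_0^\infty\phi(k^2,x)u(x)\,dx,
\end{equation}
and \eqref{4.4} follows from \eqref{2.4}.
\end{proof}

\begin{corollary}\label{c4.6}
Assume Hypothesis \ref{h4.2} and Hypothesis \ref{h3.1}\,$(ii)$.\\
$(i)$ If $\limsup_{k\to\infty}\delta(k)<3\pi/4$, then $(S,\sigma)$ are the
scattering data of a unique operator. If
$\limsup_{k\to\infty}\delta(k)<-\pi/4$, it is in the limit point case at $0$.\\
$(ii)$ If $\delta(\infty)$ exists and exceeds $3\pi/4$, there is no operator
with these data.
\end{corollary}

\begin{proof}
$(i)$ If \eqref{1.2} failed, Lemma \ref{l4.4} would give
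$y/|D(iy)|=O(y^{-1/2})$ as $y\to\infty$, contrary to Lemma \ref{l4.3}\,$(iii)$.
The same argument with one more bound state yields \eqref{4.2}.

$(ii)$ Let $s=4\delta(\infty)/\pi-3>0$ and choose $p>\max(2,2/s)$. Split
$\delta-\delta(\infty)$ into a bounded function of bounded support and a
function of modulus at most $1/p$. For large $k$, $|D(k)|$ is then comparable to
$k^{2\delta(\infty)/\pi}|E(k)|$, where $E$ is analytic in $\bbC_+$ and
$|\arg E|\le1/p$. Since $|E|^{-p}\le C\Re(E^{-p})$, the function
$|E|^{-p}/(1+k^2)$ is integrable on $\bbR$. H\"older's inequality gives
$\int_1^\infty k^{-1-s}|E|^{-2}\,dk<\infty$, so \eqref{1.2} fails.
\end{proof}

\begin{corollary}\label{c4.7}
Let $\delta\in C^\infty(\bbR)$ be real and odd, with $\delta(k)\to-\infty$ as
$k\to\infty$ and $|\delta^{(j)}(k)|\le C_j(1+|k|)^{\alpha-j}$ for all $j\ge0$
and some $\alpha<1$. Then, for every finitely supported $\sigma$, the pair
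$(e^{2i\delta},\sigma)$ belongs to exactly one potential on $(0,\infty)$
satisfying \eqref{1.1}. This potential is in the limit point case at $0$.
\end{corollary}

\begin{proof}
Since $S^{(n)}(k)=O(|k|^{-n(1-\alpha)})$, integration by parts shows that $F$ is
smooth on $(0,\infty)$ and that all its derivatives decay rapidly at $\infty$.
Apply Corollary \ref{c4.6} to $\delta+N\pi$.
\end{proof}

\begin{remark}
In the construction of \cite{GZ06}, the solution $\phi$ may be multiplied by any
zero-free real entire function (cf.\ \cite[Remark 4.4]{GZ06}, \cite{KST12}).
Formulas \eqref{4.1} and \eqref{4.3} remove this freedom in terms of the
scattering data. Outside Hypothesis \ref{h4.2}, for instance when there are
infinitely many bound states, Theorem \ref{t3.3} still applies, but we have not
reduced its condition $(iii)$ to an integral test.
\end{remark}

\section{Absorption at the Singular Endpoint}\label{s5}

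By \eqref{2.1}, $A(k)=1-|S(k)|^2$ is the fraction of the incoming flux at energy
$k^2$ which does not return from the origin. We now ask which functions $A$
occur.

\begin{definition}\label{d5.1}
An even measurable function $A\colon\bbR\to[0,1]$, or the measure $A\,dk$, has
\emph{exponential type zero} if $v=0$ is the only function in
$A^{1/2}L^2(\bbR)$ whose Fourier transform vanishes near the origin.
Equivalently, $\{\hatt h\mid h\in C_0^\infty((-\ve,\ve))\}$ is dense in
$L^2(\bbR;A\,dk)$ for every $\ve>0$.
\end{definition}

If $\|A\|_\infty<1$, let $Q$ be the outer function with $|Q|^4=1-A$ on $\bbR$
and $Q(i)>0$. Then $Q^{\pm1}\in\sH^\infty$ and $Q(-k)=\ol{Q(k)}$ on $\bbR$.

\begin{lemma}\label{l5.2}
Let $A$ have exponential type zero and $\|A\|_\infty<1$. Let $\eta>0$, and let
$E^{\pm1}\in\sH^\infty$ with $E(-k)=\ol{E(k)}$ on $\bbR$. Then
$S=e^{-2i\eta k}Q^2\ol E/E$ and $\sigma=0$ satisfy Hypothesis
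\ref{h3.1}\,$(iii)$.
\end{lemma}

\begin{proof}
Let $w$ satisfy \eqref{3.7}, and put $g=e^{i\eta k}Ew/Q\in e^{i\eta k}\sH^2$.
Then
\[
e^{i\eta k}E(k)Q(k)^{-1}[w(k)+S(k)w(-k)]=g(k)+|Q(k)|^2g(-k).
\]
Since $0\le1-|Q|^2\le A$, the even function $g(k)+g(-k)$ lies in
$A^{1/2}L^2(\bbR)$. Its Fourier transform vanishes on $(-\eta,\eta)$, so it is
zero. Its two summands are orthogonal, hence $g=0$ and $w=0$.
\end{proof}

\begin{theorem}\label{t5.3}
$(i)$ For every operator satisfying Hypothesis \ref{h2.1} with $a=0$, the
function $1-|S|^2$ has exponential type zero.\\
$(ii)$ Conversely, let $A$ have exponential type zero, $\|A\|_\infty<1$, and let
$R>0$. Then there are a real $V\in C^\infty((0,\infty))$ vanishing on
$[R,\infty)$ and a self-adjoint realization $H\ge0$ of $\tau$ with $1-|S|^2=A$
a.e. Unless $A=0$ a.e., $\tau$ is in the limit point case at $0$.
\end{theorem}

\begin{proof}
$(i)$ Let $c>0$, take $x_0=c$, and let $\rho_c$ be the measure of the Herglotz
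function $-m_-$. The spectral transform of $H_c$,
$u\mapsto\int_0^cy_1(\lambda,x)u(x)\,dx$, is unitary onto $L^2(\bbR;d\rho_c)$.
If $u$ vanishes near $0$, then $k\int_0^cy_1(k^2,x)u(x)\,dx$ is an odd entire
function of exponential type at most $c$ which lies in $L^2(\bbR)$. Such
functions are therefore dense in
$L^2((0,\infty);|\Im m_-(k^2+i0)|\,dk/k)$. By \eqref{2.2}, they are dense in
$L^2((0,\infty);A\,dk)$. So an odd function in $A^{1/2}L^2(\bbR)$ is zero if its
Fourier transform vanishes on $(-c,c)$.

Now let $v\in A^{1/2}L^2(\bbR)$ have Fourier transform vanishing on $(-2c,2c)$.
The last statement applies to the odd part of $v$, and to $\sin(ck)$ times its
even part. Hence $v=0$.

$(ii)$ The function $Q^2$ has the right modulus and satisfies Hypothesis
\ref{h3.1}\,$(ii)$. Multiplication by $e^{-2i\eta k}$ achieves $(iii)$ but in
general destroys $(ii)$. We shall instead multiply by infinitely many
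approximations of such exponentials, each of which preserves $(ii)$.

Fix $b\in C_0^\infty((0,2))$ with $b\ge0$ and $\int b=1/2$, and put
\[
E_{\ve,n}(k)=\big[1+\hatt b(\ve k/n)\big]^n,\qquad\ve>0,\ n\in\mathbb N.
\]
Then $E_{\ve,n}^{\pm1}\in\sH^\infty$, and $E_{\ve,n}-1$ is the Fourier transform
of a real function in $C_0^\infty((0,2\ve))$. In particular,
$e^{2i\ve k}\ol{E_{\ve,n}}/E_{\ve,n}$ is an inner function. With
$\beta=\frac23\int yb(y)\,dy>0$,
\begin{equation}\label{5.1}
\lim_{n\to\infty}\ol{E_{\ve,n}(k)}/E_{\ve,n}(k)=e^{-2i\beta\ve k},
\qquad k\in\bbR.
\end{equation}

Let $X$ be the set of all $S$ with $S(-k)=\ol{S(k)}$ and $|S|^2=1-A$. It is
complete in the metric of $L^2(\bbR;(1+k^2)^{-1}dk)$. With $\sigma=0$, the space
$\fh$ is the same for all $S\in X$, and $J\hatt h\in\fh$ depends continuously on
$S\in X$ for each $h\in C_0^\infty((0,\infty))$. Choose a dense sequence $(e_j)$
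in $\fh$. The sets
\[
X_j=\big\{S\in X\,\big|\,\|J\hatt h-e_j\|_\fh<1/j\text{ for some }
h\in C_0^\infty((0,\infty))\big\}
\]
are open, and every $S\in\bigcap_jX_j$ satisfies Hypothesis \ref{h3.1}\,$(iii)$.

Starting from $S_0=Q^2$ and $B_0=X$, we construct $S_j=S_{j-1}\ol{E_j}/E_j$,
with $E_j=E_{\ve_j,n_j}$, and closed balls $B_j\subset B_{j-1}\cap X_j$ centered
at $S_j$ with positive radius less than $1/j$. Given $S_{j-1}$ and $B_{j-1}$,
choose $\ve_j<2^{-j}R$ so small that $e^{-2i\beta\ve_jk}S_{j-1}$ is interior to
$B_{j-1}$. This function lies in $X_j$ by Lemma \ref{l5.2}. By \eqref{5.1},
$S_j$ is interior to $B_{j-1}\cap X_j$ if $n_j$ is large, and $B_j$ can be
chosen. The limit $S=\lim S_j\in X$ lies in every $X_j$.

It remains to verify Hypothesis \ref{h3.1}\,$(ii)$. Put $r_j=\sum_{l>j}\ve_l$.
The functions $e^{2ir_jk}S_l/S_j$, $l>j$, lie in the unit ball of $\sH^\infty$,
and hence so does $e^{2ir_jk}S/S_j$. Therefore
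\[
S=\ol{E_1\cdots E_j}\;e^{-2ir_jk}\,T_j,\qquad T_j\in\sH^\infty .
\]
The distribution $F_j(t)=-\frac1{2\pi}\int e^{-2ir_jk}T_j(k)e^{ikt}\,dk$ is
supported in $(-\infty,2r_j]$. Also $E_1\cdots E_j=1+\hatt b_j$ with real
$b_j\in C_0^\infty(\bbR)$. Thus $F=F_j+b_j*F_j$ is smooth on $(2r_j,\infty)$.
Letting $j\to\infty$ gives $F\in C^\infty((0,\infty))$, and $j=0$ gives $F(t)=0$
for $t>2r_0$, where $r_0<R$.

Theorem \ref{t3.3} and Lemma \ref{lA.2} now provide $V$ and $H$, and $H\ge0$
since $\sigma=0$. In the limit circle case $m_-$ is meromorphic, and then $A=0$
by \eqref{2.2}.
\end{proof}

\begin{remark}
Classical results make the criterion concrete.

If $\int_\bbR\ln A(k)\,(1+k^2)^{-1}dk>-\infty$, then $A^{1/2}L^2(\bbR)$ contains
a nonzero element of $e^{ik}\sH^2$, so $A$ cannot occur. In particular, no point
singularity absorbs a fixed fraction of the flux at all energies.

Combined with Levinson's gap theorem \cite[Ch.~VII]{Ko88}, this shows that
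$A(k)=\frac12e^{-\omega(|k|)}$, with $\omega\ge0$ nondecreasing, occurs if and
only if $\int_1^\infty\omega(k)k^{-2}\,dk=\infty$. A general formula for the
exponential type of a measure is due to Poltoratski \cite{Po13}.

We make no claim of sufficiency when $\|A\|_\infty=1$.
\end{remark}

\section{Two Illustrative Examples}\label{s6}

The first example exhibits both thresholds of Section \ref{s4}.

\begin{example}
Let $\gamma>-3/2$ and
\[
D(k)=\frac{\Gamma(1-ik)}{\Gamma(\gamma+\frac12-ik)},\qquad
S(k)=\frac{D(-k)}{D(k)}.
\]
If $\gamma\ge-1/2$, take $\sigma=0$. Otherwise $D$ has one zero $i\kappa_1$ in
$\bbC_+$, with $\kappa_1=-\gamma-\frac12$, and we let $\sigma$ be any point mass
at $\kappa_1$. For $\gamma>0$ these are the well-known data of the Friedrichs
realization with $V(x)=(\gamma^2-\frac14)/\sinh^2x$.

By Stirling's formula, Hypothesis \ref{h4.2} holds with
$\delta(\infty)=(\frac12-\gamma)\pi/2$, Hypothesis \ref{h3.1}\,$(ii)$ holds as
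in Corollary \ref{c4.7}, and $|D(k)|^{-2}\sim k^{2\gamma-1}$. By Cauchy's
formula, $D$ agrees with \eqref{4.1} up to a constant factor. So the data belong
to an operator if and only if $\gamma\ge-1$, and the value
$\delta(\infty)=3\pi/4$ is attained. The limit point case holds if and only if
$\gamma\ge1$, which is the range of the Bessel example in \cite[Sect.~4]{GZ06}.
\end{example}

The second example lies beyond the scale of $x^{-2}$.

\begin{example}
Let $0<\alpha<1$, $\delta(k)=\Im[(1-ik)^\alpha]$, and $\sigma=0$. By Corollary
\ref{c4.7}, these data belong to a unique potential. Up to a constant factor,
$D(k)=\exp[-(1-ik)^\alpha]$, so that
\[
d\rho=\mathrm{const}\cdot k^2\exp\big(2\Re[(1-ik)^\alpha]\big)\,dk
\]
grows faster than any power. We claim that, with $p=2/(1-\alpha)$ and for small
$x$,
\begin{equation}\label{6.1}
C^{-1}x^{1-p/2}\le-\ln\int_0^x\phi(0,t)^2\,dt\le Cx^{1-p/2}.
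\end{equation}
This is the behavior of the zero-energy solution for the potential $x^{-p}$.

The operator $U$ maps $L^2((0,x))$ onto the orthogonal complement of
$\{J\hatt h\mid h\in L^2((x,\infty))\}$. As in Lemma \ref{l3.6}, this complement
corresponds to the functions $w\in e^{-ikx}\sH^2$ for which $wD$ is odd. Since
$D$ is bounded and outer, \eqref{4.7} shows that the functions
$g(k)=k\int_0^x\phi(k^2,t)u(t)\,dt$, $u\in L^2((0,x))$, are exactly the odd
entire functions of exponential type at most $x$ with $g/D\in L^2(\bbR)$. Hence
\[
\int_0^x\phi(0,t)^2\,dt=\pi\sup_g|g'(0)|^2\big/\|g/D\|_{L^2(\bbR)}^2 .
\]

If $\|g/D\|_{L^2}=1$, then $g=\hatt h$ with $h$ supported in $[-x,x]$ and
$\|h^{(n)}\|_\infty\le C\|k^nD\|_{L^2}\le C^{n+1}n^{n/\alpha}$. Taylor's formula
at the point $x$ gives $|h|\le C(Cxn^{(1-\alpha)/\alpha})^n$. Taking for $n$ a
small multiple of $x^{-\alpha/(1-\alpha)}=x^{1-p/2}$ yields the first inequality
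in \eqref{6.1}.

For the second, let $g_0$ be even and entire of exponential type at most $1$,
with $g_0(0)=1$ and $|g_0(k)|\le Ce^{-2|k|^\alpha}$ on $\bbR$. The Fourier
transform of a suitable Gevrey bump function has these properties. Take
$g(k)=kg_0(xk/n)^n$ with $n=\lceil x^{1-p/2}\rceil$. Then $g'(0)=1$ and
$\|g/D\|_{L^2}\le C^{n+1}$.
\end{example}

\appendix
\section{Basic Facts on the Marchenko Equation}\label{sA}

Fix $c\in\bbR$. Let $\cM_c$ be the space of real absolutely continuous functions
$F$ on $[2c,\infty)$ which vanish at $\infty$ and have finite norm
$\int_{2c}^\infty(1+|t|)|F'(t)|\,dt$.

\begin{lemma}[{\cite[Sects.~3.1, 3.2]{Ma86}; for \eqref{A.2} see \cite{Ak00},
\cite{AK01}}]\label{lA.1}
Let $V$ be real with $\int_c^\infty(1+|x|)|V|\,dx<\infty$.\\
$(i)$ For $\Im k\ge0$, the equation $\tau u=k^2u$ has the solution
\begin{equation}\label{A.1}
f(k,x)=e^{ikx}+\int_x^\infty K(x,y)e^{iky}\,dy,\qquad x\ge c,
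\end{equation}
where $K$ is real and continuous, $K(x,x)=\frac12\int_x^\infty V$, and
$|K(x,y)|\le C\int_{(x+y)/2}^\infty|V|$.\\
$(ii)$ There is $F_V\in\cM_c$ such that \eqref{3.3} holds with $F=F_V$ for
$y\ge x\ge c$.\\
$(iii)$ As $k\to\infty$, $f(k,c)=e^{ikc}(1+o(1))$ and
$f'(k,c)=ike^{ikc}(1+o(1))$. If $f(0,c)\ne0$, then
\begin{equation}\label{A.2}
\frac{f'(k,c)}{f(k,c)}=\frac{f'(0,c)}{f(0,c)}+\frac{ik}{f(0,c)^2}+o(k),
\qquad k\to0,\ \Im k\ge0.
\end{equation}
$(iv)$ No nontrivial solution of $\tau u=0$ lies in $L^2((c,\infty))$, and the
negative spectrum of the Dirichlet operator on $(c,\infty)$ is finite.
\end{lemma}

The converse is usually stated for kernels $F$ built from regular scattering
data \cite[Sects.~3.3, 3.5]{Ma86}. We recall the argument to show that this is
not needed.

\begin{lemma}\label{lA.2}
Let $F\in\cM_c$, and let $I+\bF_x$ be injective for every $x\ge c$. Then
\eqref{3.3} has a unique solution $K(x,\cdot)\in L^1((x,\infty))$ for $x\ge c$.
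The function $V=-2\frac d{dx}K(x,x)$ satisfies
$\int_c^\infty(1+|x|)|V|\,dx<\infty$, and \eqref{A.1} is its Jost solution. If
$F$ is smooth and vanishes on $[2R,\infty)$, then $V$ is smooth and vanishes on
$[R,\infty)$.
\end{lemma}

\begin{proof}
Put $\eta(t)=\int_t^\infty|F'|$. Then $|F|\le\eta$, $\eta$ is integrable, and
$(1+|t|)\eta(t)$ is bounded. With $B_x(s)=K(x,x+s)$, equation \eqref{3.3} reads
$(I+\Gamma_x)B_x=-F(2x+\cdot)$, where $\Gamma_x$ is the compact operator in
$L^1((0,\infty))$ with kernel $F(2x+s+t)$.

An integrable solution of the homogeneous equation is bounded, hence square
integrable, hence zero. So $I+\Gamma_x$ is invertible. The map
$x\mapsto\Gamma_x$ is $C^1$ in norm, $\|\partial_x\Gamma_x\|\le2\eta(2x)$, and
$\Gamma_x\to0$ as $x\to\infty$. The inverses are thus uniformly bounded, and the
equation gives
\[
|B_x(s)|\le C\eta(2x+s),\qquad\|\partial_xB_x\|_{L^1}\le C\eta(2x).
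\]
Differentiating $K(x,x)=-F(2x)-\int_0^\infty F(2x+t)B_x(t)\,dt$ yields
$|V(x)|\le4|F'(2x)|+C\eta(2x)^2$, which has a finite first moment.

If $F$ is smooth and vanishes on $[2R,\infty)$, then $K$ is smooth and vanishes
for $x+y\ge2R$. Applying $\partial_x^2-\partial_y^2$ to \eqref{3.3} and
integrating by parts, one sees that $(\partial_x^2-\partial_y^2-V(x))K$ solves
the homogeneous equation. It therefore vanishes, and so \eqref{A.1} solves
$\tau f=k^2f$.

In general, approximate $F$ in $\cM_c$ by such functions. The formulas above
show that the potentials converge in $L^1((c,\infty))$, and that the functions
$B_x$ converge in $L^1$, uniformly in $x$. One can then pass to the limit in the
differential equation.
\end{proof}

\begin{lemma}\label{lA.3}
Let $K$ and $F$ be as in Lemma \ref{lA.1} or Lemma \ref{lA.2}, and put
$(\bK_cu)(x)=\int_x^\infty K(x,y)u(y)\,dy$. Then $I+\bK_c^*$ is boundedly
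invertible in $L^2((c,\infty))$, and
\[
(I+\bK_c)(I+\bF_c)(I+\bK_c^*)=I.
\]
\end{lemma}

\begin{proof}
Both $\bK_c$ and $\bF_c$ are Hilbert--Schmidt operators. By \eqref{3.3}, the
kernel of $(I+\bK_c)(I+\bF_c)-I$ vanishes for $y>x$, and so does that of
$\bK_c^*$. The difference of the two sides is therefore a self-adjoint
Hilbert--Schmidt operator whose kernel vanishes for $y>x$, and hence is zero. In
particular, $I+\bK_c^*$ is injective, and so it is invertible by the Fredholm
alternative.
\end{proof}

\end{document}
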